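# The Cahn–Hilliard flow with double obstacle potential need not converge to an equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the quartic or the logarithmic potential, every solution of the Cahn–Hilliard equation in a smooth bounded domain converges to a single equilibrium. We show that this fails for the third standard potential, the double obstacle. We construct one smooth domain in ℝ³ in which, for every mean value and every small interface width, an open set of initial data produces solutions whose ω-limit set is a circle of equilibria. There is no forcing, and the boundary conditions are the classical ones. A similar example is given for dynamic boundary conditions. We also prove that, for the logarithmic potential in three dimensions, the times at which a solution touches the pure phases form a set of zero ¼-dimensional Hausdorff measure.

## 1. Introduction

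Colli, Gilardi and Sprekels [CGS] proved well-posedness and regularity for Cahn–Hilliard systems with dynamic boundary conditions, covering the quartic, logarithmic and double obstacle potentials at once. Two basic questions about such solutions are whether they settle down as $t\to\infty$, and whether they stay away from the pure phases when there is no viscosity. We answer the first negatively for the double obstacle and make progress on the second.

### Convergence to equilibrium

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $\varepsilon>0$, $\tau\ge0$, and let $\mathcal M$ be a positive continuous function on $[-1,1]$. The double obstacle problem is

$$
\partial_tu=\operatorname{div}(\mathcal M(u)\nabla\mu),\qquad
\mu\in\tau\partial_tu-\varepsilon^2\Delta u-u+\partial I_{[-1,1]}(u),\qquad
\partial_nu=\partial_n\mu=0 .\tag{1}
$$

The classical case is $\mathcal M=1$, $\tau=0$, for which existence and uniqueness were proved in [BE]; see also [KNP].

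A *weak solution* has $|u|\le1$, $u\in L^\infty_{loc}H^1\cap H^1_{loc}(H^1)^*$, $\tau\partial_tu\in L^2_{loc}L^2$ and $\mu\in L^2_{loc}H^1$ on $[0,\infty)$. It satisfies the first equation weakly and the second as a variational inequality. By the chain rule for convex functionals [Br, Lemme 3.3], $u\in C([0,\infty);H^1)$ and its energy is absolutely continuous, with

$$
\frac d{dt}\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2-\frac{u^2}2\Big)=-\mathcal D^2,\qquad
\mathcal D^2:=\int_\Omega\mathcal M(u)|\nabla\mu|^2+\tau|\partial_tu|^2 .\tag{2}
$$

For analytic potentials, convergence to a single equilibrium is known in every smooth domain:

- for polynomial potentials, by Rybka and Hoffmann [RH];
- for the logarithmic potential, by Abels and Wilke [AW], and by Grasselli and Poiatti [GP] for all continuous positive mobilities;
- with dynamic boundary conditions, in [WZ, CFP, GMS].

These proofs use the Łojasiewicz–Simon inequality. For the double obstacle it is known that ω-limit points are equilibria [BE, KNP, GMS], and Łojasiewicz inequalities have been proved for certain other obstacle problems [CSV]. To my knowledge, convergence for (1) had been neither proved nor disproved. It is natural to expect it, since (1) is the deep quench limit of the logarithmic problems and its energy is quadratic.

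For $m\in(-1,1)$, let $K_m$ be the set of $u\in H^1(\Omega)$ with $|u|\le1$ and mean value $m$, with the $H^1$ topology.

**Theorem 1.** *There is a bounded $C^\infty$ domain $\Omega\subset\mathbb R^3$, diffeomorphic to a ball, with the following property. For every $\varepsilon\in(0,\frac1{200}]$, $m\in(-1,1)$, $\tau\geq 0$ and $\mathcal M$, there are a nonempty open set $\mathcal O\subset K_m$ and an embedded circle $\mathcal C\subset K_m$ of equilibria such that every weak solution of (1) starting in $\mathcal O$ has ω-limit set $\mathcal C$. Even the moment $\int_\Omega x\,u(x,t)\,dx$ has no limit.*

The domain is explicit and can be taken arbitrarily $C^\infty$-close to a fixed convex body. Since $\mathcal O$ is open, it contains smooth data with $|u_0|<1$, and convergence fails to be even generic.

The system of [CGS] behaves in the same way.

**Theorem 2.** *Let $\Omega$ be the ball $B_{1.2}\subset\mathbb R^3$, $\Gamma=\partial\Omega$, $\varepsilon\in(0,\frac1{200}]$, $m\in(-1,1)$ and $\tau\ge0$. There are a time-independent $g\in C^\infty(\overline\Omega)$, arbitrarily small in any $C^k$ norm, and a solution with mean value $m$ of*

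$$
\begin{aligned}
&\partial_tu=\Delta\mu,\quad \mu\in\tau\partial_tu-\Delta u-\varepsilon^{-2}u+\partial I_{[-1,1]}(u)-g&&\text{in }\Omega,\\
&\partial_n\mu=0,\quad 0\in\partial_tu+\partial_nu-\Delta_\Gamma u-\varepsilon^{-2}u+\partial I_{[-1,1]}(u)&&\text{on }\Gamma,
\end{aligned}\tag{3}
$$

*whose ω-limit set is a circle of equilibria.*

Nonconvergent bounded solutions of semilinear heat equations were constructed by Poláčik, Rybakowski and Simondon [PR, PS], using specially designed nonlinearities $f(x,u)$. In Theorem 1 the equation is the standard one, and only the container is chosen.

The mechanism is as follows. Equilibrium droplets have compact support, so a droplet can slide on a flat wall at no cost. We corrugate the wall outside a disc, so that the droplet sees a spiral energy landscape like the planar example of Palis and de Melo [PdM]. That wall geometry drives droplets is known for smooth potentials [ACF]. Our proof uses only energy estimates and needs no regularity of the moving free boundary.

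### Separation from the pure phases

Now consider, in any smooth bounded domain of $\mathbb R^3$,

$$
\partial_tu=\Delta\mu,\qquad\mu=-\Delta u+\xi+p(u),\quad\xi\in\beta(u),\qquad\partial_nu=\partial_n\mu=0.\tag{4}
$$

As in [CGS], $\beta=\partial\hat\beta$, where $\hat\beta\ge0$ is convex and lower semicontinuous with $\hat\beta(0)=0$, and $p$ is Lipschitz. The initial datum has finite energy, and its mean value lies in the interior of $D(\beta)$.

The $L^\infty$ bound on $\xi$ in [CGS] requires viscosity. Without viscosity, for the logarithmic potential $\beta(r)=\frac\vartheta2\log\frac{1+r}{1-r}$, separation at all positive times is known in two dimensions [MZ] and is open in three (see [GP]). In three dimensions it is known for large times [AW] and for Lebesgue almost every time (see [GKW]).

**Theorem 3.** *For every weak solution of (4), the set $\mathcal S$ of times $t>0$ at which $\beta(u(t))$ has no bounded selection has Hausdorff dimension at most $1/4$. For the logarithmic potential, $\mathcal S=\{t>0:\max|u(t)|=1\}$ and $\mathcal H^{1/4}(\mathcal S)=0$.*

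This is an analogue of the Leray–Scheffer theorem on singular times for the Navier–Stokes equations. We do not prove that $\mathcal S$ is empty. Nor do we decide convergence for (1) in planar or real analytic domains.

## 2. Droplets

**Lemma 4.** *For every $M_0>0$ there are $0\le a<b<a+\frac32\pi\varepsilon$, $\lambda\in(0,2)$ and a radial function $\phi\in C^{1,1}(\mathbb R^3)$ with $\int\phi=M_0$ and the following properties. Put $U=\{a<|x|<b\}$, or $U=B_b$ if $a=0$.*

*(i) $\phi=2$ for $|x|<a$, $\phi=0$ for $|x|\ge b$, and $0<\phi<2$ for $a<|x|<b$. Moreover,*

$$
\sigma:=-\varepsilon^2\Delta\phi-\phi+\lambda=\lambda\mathbf 1_{\{|x|>b\}}-(2-\lambda)\mathbf 1_{\{|x|<a\}} .
$$

*(ii) If $0\neq\psi\in H^1_0(U)$, $\int\psi=0$ and $\int x\psi=0$, then $\int(\varepsilon^2|\nabla\psi|^2-\psi^2)>0$.*

*Proof.* By scaling, assume $\varepsilon=1$.

(i) Given $a\ge0$, let $c=a-\arctan a$ and define $b$ by $b-\arctan b=c+\pi$. Then $\ell:=b-a\in(\pi,\frac32\pi)$. The function $y(r)=r^{-1}\sin(r-c)$ solves $\Delta y+y=0$, and

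$$
y'(r)=-r^{-2}\sqrt{1+r^2}\,\sin(r-\arctan r-c).
$$

Thus $y'<0$ on $(a,b)$ and $y'(a)=y'(b)=0$. Also $y(a)=(1+a^2)^{-1/2}$ and $y(b)=-(1+b^2)^{-1/2}$. On $[a,b]$ set

$$
\phi=\phi_0\,\frac{y-y(b)}{y(a)-y(b)},\qquad\lambda=\phi_0\,\frac{-y(b)}{y(a)-y(b)},
$$

where $\phi_0=2$ if $a>0$, and $\phi_0\in(0,2]$ is arbitrary if $a=0$. Extend $\phi$ by constants. Then (i) holds. Along this connected family, $\int\phi$ is continuous and takes every positive value.

(ii) Expand $\psi$ in spherical harmonics. For the radial part $\psi_0$, the function $z=r\psi_0$ lies in $H^1_0(a,b)$ and is orthogonal to $r$ in $L^2(a,b)$. Its contribution to the form is $4\pi\int(z'^2-z^2)\,dr$.

Let $s_1$ be the normalized first Dirichlet eigenfunction on $(a,b)$, and let $\bar r=(a+b)/2\ge\ell/2$. Then

$$
\frac{(\int rs_1)^2}{\int r^2}=\frac{8\bar r^2/\pi^2}{\bar r^2+\ell^2/12}\ge\frac6{\pi^2}>\frac12 .
$$

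Bessel's inequality gives $(\int zs_1)^2\le\frac12\int z^2$. Therefore

$$
\int z'^2\ge\frac{\pi^2}{\ell^2}\Big(4\int z^2-3\Big(\int zs_1\Big)^2\Big)\ge\frac{10}9\int z^2 .
$$

In degree one, the functions $\partial_i\phi\in H^1_0(U)$ solve $-\Delta\psi=\psi$, and their radial factor $\phi'$ has one sign. They are therefore the ground states in that degree. So the form is nonnegative in degree one and vanishes there only on their span. In higher degrees it is positive, because the angular term is strictly larger. Finally, $\int x_j\partial_i\phi=-\delta_{ij}M_0$, so the condition $\int x\psi=0$ excludes the kernel. ∎

## 3. A spiral landscape

Write $x=(x',x_3)$ and $x'=(1+d)(\cos\alpha,\sin\alpha)$. Let $\zeta=1-10i$. For $\kappa,\nu>0$ define $h\in C^\infty(\mathbb R^2)$ by

$$
h=0\ \ \text{for } d\le0,\qquad
h=\kappa\operatorname{Re}\Big(e^{-1/d}+\tfrac12\zeta^{\nu+3/2}e^{-\zeta/d-i\alpha}\Big)\ \ \text{for }d>0.\tag{5}
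$$

Fix $b\in(0,1)$. For $q\in\mathbb R^2$ with $|q|>1-b$, write

$$
q=(1-b+\rho)(\cos\theta,\sin\theta),\qquad\Theta=\frac{10}\rho-\theta,\qquad\eta=e^{-3/(4\rho)} .
$$

On the disc $|x'-q|\le b$ we have $d\le\rho$. Hence, for small $\rho>0$,

$$
|h|+|Dh|+|D^2h|\le C\eta\qquad\text{on }\{|x'-q|\le b\}.\tag{6}
$$

**Lemma 5.** *Let $k(r)=(b^2-r^2)_+^\nu k_0(r)$, where $k_0$ is bounded and has a positive limit as $r\uparrow b$. Put*

$$
f(q)=\int_{\mathbb R^2}h(x')\,k(|x'-q|)\,dx' .
$$

*There is $c_0>0$ such that, with $A(\rho)=\kappa c_0\rho^{2\nu+3}e^{-1/\rho}$,*

$$
f=A(\rho)\big(1+\tfrac12\cos\Theta+o(1)\big),\qquad cA(\rho)\le|\nabla f|\le C\eta\tag{7}
$$

*as $\rho\downarrow0$, uniformly in $\theta$.*

*Proof.* We have

$$
b^2-|x'-q|^2=(\rho-d)(2b-\rho+d)-4(1+d)|q|\sin^2\tfrac{\alpha-\theta}2 .
$$

For $0<d<\rho$, substitute $1/d=1/\rho+y$ and $\alpha=\theta+\rho t$, with $y>0$ and $|\rho t|\le\pi$. Then $\rho-d=\rho^2y/(1+\rho y)$ and $dx'=(1+d)\rho^3(1+\rho y)^{-2}\,dy\,dt$. The quantity $\rho^{-2}(b^2-|x'-q|^2)$ is at most $2by-ct^2$, and it converges to $2by-(1-b)t^2$. Moreover, $\int_{\mathbb R}(2by-(1-b)t^2)_+^\nu\,dt$ is a positive multiple of $y^{\nu+1/2}$.

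Let $\operatorname{Re}s=1$, $j\in\{0,2\}$, and let $F$ be continuous. Dominated convergence gives

$$
\int_{d>0}d^{-j}e^{-s/d}F(d,\alpha-\theta)\,k(|x'-q|)\,dx'
=\rho^{2\nu+3-j}e^{-s/\rho}\big(c_0s^{-\nu-3/2}F(0,0)+o(1)\big),
$$

with $c_0>0$ independent of $s,j,F$. Taking $s=1$ and $s=\zeta$ gives the formula for $f$.

The derivatives $\partial_\theta f$ and $\partial_\rho f$ are obtained by replacing $h$ with $\partial_\alpha h$ and with $\cos(\alpha-\theta)\partial_dh-\frac{\sin(\alpha-\theta)}{1+d}\partial_\alpha h$, respectively. The same formula yields

$$
\partial_\theta f=A\big(\tfrac12\sin\Theta+o(1)\big),\qquad
\rho^2\partial_\rho f=A\big(1+\tfrac12\cos\Theta+5\sin\Theta+o(1)\big).
$$

Thus $\rho^2\partial_\rho f-10\,\partial_\theta f\ge A/4$ for small $\rho$, which proves the lower bound for $|\nabla f|$. The upper bound follows from (6). ∎

Note that $\eta^2=o(A)$. Errors that are quadratic in the corrugation are therefore negligible compared with $f$.

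## 4. The domain, and the energy near a droplet

Round the edge of the half ball $B_{1.2}^+=B_{1.2}\cap\{x_3>0\}$ to obtain a smooth convex domain $\Omega_0\subset B_{1.2}^+$ with $\Omega_0\cap B_{1.1}=B_{1.1}^+$. Take $h$ from (5), with $\nu=2$ and any $\kappa>0$. Define

$$
S(x)=(x',x_3+h(x')),\qquad\Omega=S^{-1}(\Omega_0).
$$

The shear $S$ is a volume-preserving diffeomorphism. Near $\overline B_1$, the domain is $\{x_3>-h(x')\}$. It does not depend on $\varepsilon,m,\tau$ or $\mathcal M$.

By the symmetry $u\mapsto-u$ (which also reflects $\mathcal M$), assume $m\le0$. We work with $w=u+1$ in the set

$$
K=\Big\{w\in H^1(\Omega):\ 0\le w\le2,\ \int_\Omega w=M\Big\},\qquad M=(1+m)|\Omega| .
$$

Take $\phi$ from Lemma 4 with $M_0=2M$. Then $2|B_a|\le M_0\le|B_{1.2}|$, so $a<0.96$. Since $\varepsilon\le\frac1{200}$, we get $b<1$.

On $K$, the energy in (2) differs by a constant from

$$
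E(w)=\tfrac12Q(w)+\lambda\int_\Omega w,\qquad Q(w)=\int_\Omega\big(\varepsilon^2|\nabla w|^2-w^2\big).
$$

Write $\|\cdot\|$ for the $H^1(\Omega)$ norm. Define the slope

$$
|\partial E|(w)=\inf\{s\ge0:\ E'(w)(w-z)\le s\|w-z\|\ \text{ for all }z\in K\}.
$$

The equilibria are the points of zero slope.

The energy density $e=\frac{\varepsilon^2}2|\nabla\phi|^2-\frac12\phi^2+\lambda\phi$ is radial, Lipschitz and supported in $\overline B_b$. Since $\phi''(b-)=\lambda/\varepsilon^2$, we have $e(r)\sim\lambda^2\varepsilon^{-2}(b-r)^2$ as $r\uparrow b$. So Lemma 5 applies with $k=e$ and $\nu=2$, and this defines $f$. Put $E_*=\int_{\mathbb R^3_+}e$.

A subscript $q$ denotes translation by $(q,0)$, as in $\phi_q(x)=\phi(x'-q,x_3)$. When $|q|=1-b$, the droplet $\phi_q$ sits on the flat part of the wall and is an equilibrium by Lemma 4(i). In terms of $w$, the circle in Theorem 1 is

$$
\mathcal C=\{\phi_q:\ |q|=1-b\}.
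$$

Below, constants may depend on all the fixed parameters, but not on $q$, $w$ or the small number $\delta$ introduced after Lemma 6.

### Expansions

Let $P(\psi)=(\int_\Omega\psi,\int_\Omega x'\psi)\in\mathbb R\times\mathbb R^2$. For small $\rho>0$,

$$
P(\phi_q)=(M,Mq)+O(\eta),\qquad E(\phi_q)=E_*+f(q)+O(\eta^2),\tag{8}
$$

$$
E'(\phi_q)\psi=\int_\Omega\sigma_q\psi+O(\eta\|\psi\|).\tag{9}
$$

Indeed, if $F$ is Lipschitz and supported in $\operatorname{supp}\phi_q$, then (6) gives

$$
\int_\Omega F=\int_{\mathbb R^3_+}F+\int_{\mathbb R^2}h(x')F(x',0)\,dx'+O(\eta^2\operatorname{Lip}F).
$$

This proves (8). For (9), integrate by parts. The function $\partial_3\phi_q$ is Lipschitz and vanishes on $\{x_3=0\}$, so (6) gives $|\partial_n\phi_q|\le C\eta$ on $\partial\Omega$.

To correct the mass of $\phi_q$, fix $\chi\in C_c^\infty(U\cap\{x_3>0\})$ with $\int\chi=1$, and put

$$
z_q=\phi_q+\gamma\chi_q,\qquad\gamma=M-\int_\Omega\phi_q=O(\eta).\tag{10}
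$$

For small $\rho$ we have $z_q\in K$ and $E'(\phi_q)\chi_q=0$.

### Coercivity

Let $N_q(\psi)=\int_\Omega|\sigma_q\psi|$.

**Lemma 6.** *For all sufficiently small $\rho\ge0$ and all $\psi\in H^1(\Omega)$,*

$$
Q(\psi)+C\big(N_q(\psi)^2+|P(\psi)|^2\big)\ge c\|\psi\|^2 .
$$

*Proof.* Otherwise there are $q_n\to q$ with $|q|=1-b$, and $\psi_n$ with $\|\psi_n\|=1$, such that

$$
Q(\psi_n)+n\big(N_{q_n}(\psi_n)^2+|P(\psi_n)|^2\big)<1/n .
$$

Along a subsequence, $\psi_n\to\psi$ weakly in $H^1$ and strongly in $L^2$. Then $Q(\psi)\le0$, $N_q(\psi)=0$ and $P(\psi)=0$. Also $\psi\ne0$, since otherwise $Q(\psi_n)\to\varepsilon^2$.

Thus $\psi$ vanishes outside the upper half of $U+(q,0)$. Its even reflection in $x_3$ belongs to $H^1_0(U+(q,0))$ and has zero mean and zero first moments. This contradicts Lemma 4(ii). ∎

To each $w\in K$ we attach

$$
q=\frac1M\int_\Omega x'w,\qquad\psi=w-\phi_q,\qquad R=N_q(\psi)+\|\psi\|^2,\qquad G=E(w)-E_*-f(q),
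$$

together with $\rho=|q|-(1-b)$. These depend continuously on $w$. Let

$$
\mathcal T=\{w\in K:\ 0<\rho\le\delta,\ \|\psi\|\le\delta\}.
$$

**Lemma 7.** *If $\delta$ is small, then on $\mathcal T$*

$$
cR-C\eta^2\le G\le C(R+\eta^2),\qquad R\le C\big(|\partial E|(w)^2+\eta^2\big).
$$

*Proof.* Since $0\le w\le2$, we have $\sigma_q\psi\ge0$, so $\int\sigma_q\psi=N:=N_q(\psi)$. By (8), $P(\psi)=O(\eta)$. Since $N\le C\delta$, Lemma 6 gives, for small $\delta$,

$$
Q(\psi)+\tfrac12N\ge c\|\psi\|^2-C\eta^2 .\tag{11}
$$

As $E$ is quadratic, (8) and (9) give

$$
G=N+\tfrac12Q(\psi)+O(\eta\|\psi\|+\eta^2).
$$

With (11), this proves the bounds on $G$. Next, $w-z_q=\psi-\gamma\chi_q$, so

$$
E'(w)(w-z_q)=N+Q(\psi)+O(\eta\|\psi\|)\ge cR-C\eta^2 .
$$

The left side is at most $|\partial E|(w)\,(\|\psi\|+C\eta)$. Young's inequality completes the proof. ∎

### The droplet cannot stop on the corrugation

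**Lemma 8.** *If $\delta$ is small, $\mathcal T$ contains no equilibrium.*

*Proof.* Suppose $w\in\mathcal T$ has zero slope. Then $R\le C\eta^2$ by Lemma 7.

Fix a unit vector $v\in\mathbb R^2$ and a radial cutoff $\chi_0\in C_c^\infty(B_{1.1})$ equal to $1$ on $B_{1.05}$. Put

$$
Y=(\partial_2\Psi,-\partial_1\Psi,0),\qquad\Psi=\chi_0(x)(v_1x_2-v_2x_1).
$$

The flow of $Y$ preserves volume and $\Omega_0$. Conjugating it by $S$ gives a flow $\Phi_t$ that preserves volume and $\Omega$. Its generator $X$ equals $(v,-\partial_vh)$ near $\operatorname{supp}\phi_q$.

The functions $w^t=w\circ\Phi_{-t}$ belong to $K$. Because the slope is zero,

$$
E(w^t)-E(w)\ge\tfrac12Q(w^t-w)\ge-\tfrac12\|w^t-w\|_{L^2}^2\ge-Ct^2 .
$$

A change of variables shows that $t\mapsto E(w^t)$ is smooth. Its derivative at $0$ must therefore vanish:

$$
0=-\varepsilon^2\int_\Omega\sum_{i,j}\partial_iX_j\,\partial_iw\,\partial_jw .
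$$

Insert $w=\phi_q+\psi$. We have $\|\psi\|\le C\eta$, and $|DX|\le C\eta$ on $\operatorname{supp}\phi_q$. So all terms containing $\psi$ are $O(\eta^2)$. Replacing $\Omega$ by the half space in the remaining term also costs $O(\eta^2)$. Hence

$$
\varepsilon^2\int_{\mathbb R^3_+}\partial_3\phi_q\,\nabla\phi_q\cdot\nabla\partial_vh=O(\eta^2).\tag{12}
$$

The field $J=\varepsilon^2\partial_3\phi_q\nabla\phi_q-(0,0,e_q)$ is Lipschitz and compactly supported, and $\operatorname{div}J=-\sigma_q\partial_3\phi_q=0$. As $h$ does not depend on $x_3$, the left side of (12) equals

$$
\int_{\mathbb R^3_+}J\cdot\nabla\partial_vh=\int_{\mathbb R^2}e_q(x',0)\,\partial_vh(x')\,dx'=\partial_vf(q).
$$

Thus $|\nabla f(q)|\le C\eta^2=o(A(\rho))$. This contradicts (7) for small $\delta$. ∎

## 5. Proof of Theorem 1

Apart from continuity in $K$, we use only three properties of the solution. For almost every $t$,

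$$
\frac d{dt}E(w)=-\mathcal D^2,\qquad|\dot q|\le C\mathcal D,\qquad|\partial E|(w)\le C\mathcal D .\tag{13}
$$

The first is (2). The second follows by testing the first equation of (1) with $x_1$ and $x_2$. For the third, the variational inequality gives

$$
E'(w)(w-z)\le\int_\Omega(\mu-\tau\partial_tw)(w-z)\qquad(z\in K).
$$

Since $w-z$ has zero mean, Poincaré's inequality bounds the right side by $C\mathcal D\|w-z\|$.

**Step 1: the open set.** Let $H(\rho)=e^{-5/(4\rho)}$. As $\rho\downarrow0$,

$$
\eta^2=o(H),\qquad H=o(A),\qquad H'=O(\eta).
$$

If $w\in\mathcal T$ and $G\le H(\rho)$, then Lemmas 5 and 7 give

$$
\|\psi\|^2\le CH(\rho),\qquad E(w)-E_*=A(\rho)\big(1+\tfrac12\cos\Theta+o(1)\big),\tag{14}
$$

where $o(1)\to0$ uniformly as $\rho\downarrow0$. Take $\delta$ so small that (14) implies

$$
\|\psi\|\le\delta/2,\qquad\tfrac14A(\rho)\le E(w)-E_*\le2A(\rho).\tag{15}
$$

Define the open subset of $K$

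$$
\mathcal O=\big\{w\in K:\ 0<\rho<\delta,\ \ \|\psi\|<\delta,\ \ G<H(\rho),\ \ E(w)-E_*<\tfrac15A(\delta)\big\}.
$$

It contains the function $z_q$ of (10) when $\rho>0$ is small enough. Indeed, the centre of mass of $z_q$ is $q+O(\eta)$. This displacement changes $1/\rho$ by $o(1)$, $\phi_q$ by $O(\eta)$ in $H^1$, and $f$ by $O(\eta^2)$. Also $E(z_q)=E_*+f(q)+O(\eta^2)$. Hence $G(z_q)=O(\eta^2)=o(H)$.

Let $w(0)\in\mathcal O$, and let $[0,T)$ be the maximal interval on which $w(t)\in\mathcal O$.

**Step 2: $\rho(t)\to0$ as $t\uparrow T$.** Lemma 7 and (13) give $G\le C(\mathcal D^2+\eta^2)$. Using $|\nabla f|+|H'|\le C\eta$, we obtain on $[0,T)$

$$
\frac d{dt}(G-H)\le-\mathcal D^2+C\eta\mathcal D\le-\tfrac12\mathcal D^2+C\eta^2\le-c_1G+C\eta^2\le-c_1(G-H),
$$

provided $\delta$ was chosen small enough. Therefore

$$
(G-H)(t)\le e^{-c_1t}(G-H)(0)<0 .\tag{16}
$$

Suppose $T<\infty$ and $\rho(T)>0$. By (15), (16) and the decrease of $E$, all the strict inequalities defining $\mathcal O$ hold at time $T$. In particular, $\rho(T)=\delta$ is excluded because it would force $E-E_*\ge A(\delta)/4$. This contradicts maximality. So $\rho(T)=0$ if $T<\infty$.

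Suppose $T=\infty$. Since $\int_0^\infty\mathcal D^2<\infty$, there are $t_n\to\infty$ such that $w_n=w(t_n)$ has slope tending to zero. We may assume $w_n\to w_\infty\in K$ weakly in $H^1$ and strongly in $L^2$. Then

$$
Q(w_n-w_\infty)=E'(w_n)(w_n-w_\infty)-E'(w_\infty)(w_n-w_\infty)\le o(1).
$$

So the convergence is strong in $H^1$, and $w_\infty$ is an equilibrium. Lemma 8 forces $\rho(t_n)\to0$. By (15) and monotonicity, $E(w(t))\downarrow E_*$. By (15) again, $\rho(t)\to0$.

**Step 3: the droplet must keep turning.** Choose $\theta(t)$ continuously. We claim that for no $t_0<T$ is $\theta([t_0,T))$ contained in an interval of length $2\pi$.

If it were, then $\Theta=10/\rho-\theta\to\infty$ as $t\uparrow T$. For large $j$ we could then choose $s_j<t_j$, both tending to $T$, with

$$
\Theta(s_j)=(2j-1)\pi,\qquad\Theta(t_j)=2j\pi .
$$

These times satisfy $|1/\rho(t_j)-1/\rho(s_j)|\le3\pi/10<1$. In particular $\rho(t_j)/\rho(s_j)\to1$. By (14),

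$$
\liminf_{j\to\infty}\frac{E(w(t_j))-E_*}{E(w(s_j))-E_*}\ge\frac{3/2}{1/2}\,\exp(-1)>1 .
$$

This contradicts the decrease of the energy and proves the claim.

If $T$ were finite, $q(t)$ would converge to a nonzero vector, so $\theta(t)$ would converge. Hence $T=\infty$. By the claim, $\theta(t)$ takes every value modulo $2\pi$ at arbitrarily large times. Moreover $|q(t)|\to1-b$, and $\|w(t)-\phi_{q(t)}\|\to0$ by (14). Thus the ω-limit set is exactly $\mathcal C$, and $q(t)$ has no limit. ∎

**Corollary 9.** *No inequality $|E(w)-E_*|^{1-s}\le C|\partial E|(w)$ with $s\in(0,1)$ holds in a neighbourhood in $K$ of any point of $\mathcal C$.*

*Proof.* In such a neighbourhood, (13) would give $|\dot q|\le-C\frac d{dt}(E-E_*)^s$. The path $q(t)$ would then have finite total length during the times spent there. But the solution above crosses the neighbourhood infinitely often, with a fixed displacement of $q$ each time. ∎

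The proof applies to any evolution in $K$ that satisfies (13), for example the mass-conserving Allen–Cahn equation with double obstacle.

## 6. Proof of Theorem 2

By the symmetry $(u,\mu,g)\mapsto(-u,-\mu,-g)$, assume $m\le0$. Let $M=(1+m)|\Omega|$ and take $\phi$ from Lemma 4 with $M_0=M$. As before, $b<1$. Take $h$ from (5) with $\nu=5/2$ and any $\kappa$ so small that $|h|\le\lambda/2$ on $\Omega$. Set $g(x)=-\varepsilon^{-2}h(x')$.

Replace $H^1(\Omega)$ by the space $V$ of functions in $H^1(\Omega)$ that are even in $x_3$ and have trace in $H^1(\Gamma)$, with its natural norm. Define $K\subset V$ as before. By [CGS, §2], problem (3) has a global solution for each $w(0)\in K$, and $u$ is unique. By uniqueness it stays even.

Up to the factor $\varepsilon^2$ and an additive constant, the energy on $K$ is

$$
E(w)=\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla w|^2-\frac{w^2}2+(\lambda+h)w\Big)+\int_\Gamma\Big(\frac{\varepsilon^2}2|\nabla_\Gamma w|^2-\frac{w^2}2+w\Big).
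$$

Let $Q=E''$. The chain rule and the weak formulation give continuity in $V$ and (13), with

$$
\mathcal D^2=\varepsilon^2\big(\|\nabla\mu\|_{L^2(\Omega)}^2+\tau\|\partial_tw\|_{L^2(\Omega)}^2+\|\partial_tw\|_{L^2(\Gamma)}^2\big).
$$

It remains to check the results of §4. The droplet $\phi_q$ is now supported in the interior of $\Omega$.

*Expansions.* Let $k(|x'|)=\int_{\mathbb R}\phi(x',x_3)\,dx_3$. Since $\phi$ vanishes exactly quadratically at $|x|=b$, Lemma 5 applies to $k$ with $\nu=5/2$. With the resulting $f$ and with $E_*=\int_{\mathbb R^3}e$, (8) holds without error terms, and we take $z_q=\phi_q$. Put $\tilde\sigma_q=\sigma_q+h\mathbf 1_{\{\phi_q=0\}}$, which has the same sign as $\sigma_q$ and comparable size. By (6),

$$
E'(\phi_q)\psi=\int_\Omega\tilde\sigma_q\psi+\int_\Gamma\psi+O(\eta\|\psi\|).
$$

Define $N_q(\psi)=\int_\Omega|\tilde\sigma_q\psi|+\int_\Gamma|\psi|$. For $\psi=w-\phi_q$ with $w\in K$, the two integrals in the last display add up to $N_q(\psi)$.

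*Lemmas 6 and 7.* The space $V$ embeds compactly in $L^2(\Omega)\times L^2(\Gamma)$. In the proof of Lemma 6, the limit $\psi$ now belongs to $H^1_0(U+(q,0))$ directly, and $\int x_3\psi=0$ by evenness. The proof of Lemma 7 is unchanged.

*Lemma 8.* Use the flow of $Y$ itself. It preserves volume and evenness, and it is the identity near $\Gamma$. At an equilibrium in $\mathcal T$,

$$
0=\int_\Omega(Y\cdot\nabla h)\,w-\varepsilon^2\int_\Omega\sum_{i,j}\partial_iY_j\,\partial_iw\,\partial_jw=\partial_vf(q)+O(\eta\|\psi\|+R).
$$

Here we used (6) and $Y=(v,0)$ on $\operatorname{supp}\phi_q$, together with $\int_{\{\phi_q=0\}}|\psi|\le CN_q(\psi)$. As $R\le C\eta^2$, we get the same contradiction with (7).

Section 5 now applies without change. ∎

## 7. Proof of Theorem 3

The notation of this section is independent of §§2–6. Let $\mathcal N$ be the inverse Neumann Laplacian on distributions of zero mean. Let $|z|_*=\|\nabla\mathcal Nz\|_2$, with inner product $\langle\cdot,\cdot\rangle_*$. Put $v=\partial_tu$, so that $\mu-\bar\mu=-\mathcal Nv$, where $\bar\mu$ is the spatial mean. The free energy $\mathcal E(t)$ of $u(t)$ satisfies $\mathcal E'=-|v|_*^2$.

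**Step 1: a dissipation measure.** Use the convexity of $\hat\beta$ and the inequality $\|z\|_2^2\le|z|_*\|\nabla z\|_2$. For $s$ in a set $I$ of full measure, and for all $t$,

$$
\mathcal E(t)-\mathcal E(s)\ge-\langle v(s),u(t)-u(s)\rangle_*+\tfrac14\|\nabla(u(t)-u(s))\|_2^2-C|u(t)-u(s)|_*^2 .\tag{17}
$$

We may assume that $u$ is differentiable in $(H^1)^*$ at every point of $I$. Add (17) to the same inequality with $s$ and $t$ exchanged. For $z(s)=u(s+r)-u(s)$ this gives

$$
\frac d{ds}|z|_*^2+\|\nabla z\|_2^2\le C|z|_*^2 .
$$

Fix $[t_0,t_1]\subset(0,\infty)$. Integrate, divide by $r^2$, and let $r\to0$. We find that $|v|_*$ is bounded on $I\cap[t_0,t_1]$, and that for $s<t$ in this set

$$
|v(t)|_*^2+\int_s^t\|\nabla v\|_2^2\le|v(s)|_*^2+L(t-s)
$$

with a constant $L\ge0$. Thus $(L+1)t-|v(t)|_*^2$ is increasing on this set. Let $\Lambda$ be the finite Stieltjes measure of a monotone extension. Then

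$$
(t-s)+\int_s^t\|\nabla v\|_2^2\le\Lambda([s,t]),\qquad|v(s)|_*^2-|v(t)|_*^2\le\Lambda([s,t]).\tag{18}
$$

We also use the standard estimates $|\bar\mu|\le C(1+\|\nabla\mu\|_2)$ and $\|\xi\|_2+\|u\|_{H^2}\le C(1+\|\mu\|_2)$; see [KNP] and compare [CGS, §4]. They show that $|\bar\mu|$, $\|\xi\|_2$ and $\|u\|_{H^2}$ are bounded on $[t_0,t_1]$. By interpolation, $u\in C^\gamma([t_0,t_1];C(\overline\Omega))$ for some $\gamma\in(0,1)$.

**Step 2: half a time derivative of $v$.** The following argument is in the spirit of the error estimates for gradient flows in [NSV]. Let $t_0<s<T<t_1$ with $s\in I$. The energy identity and (17) give

$$
\int_s^T\langle v(s),v(t)\rangle_*\,dt\ge\int_s^T|v(t)|_*^2\,dt-C(T-s)^2 .
$$

Expanding the square and using (18), we obtain

$$
\frac1{T-s}\int_s^T|v(t)-v(s)|_*^2\,dt\le\frac1{T-s}\int_s^T\big(|v(s)|_*^2-|v(t)|_*^2\big)dt+C(T-s)\le C\Lambda([s,T]).\tag{19}
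$$

**Step 3: dyadic averages.** Fix $T\in(t_0,t_1)$ and let $r_k=2^{-k}$, with $k\geq k_0$ large. Let $u_k,v_k,\mu_k,\xi_k$ be the time averages over $[T-r_k,T]$. Put

$$
a_k=r_k^{-1/4}\Lambda([T-2r_k,T]),\qquad b_k=r_k^{-1/4}\int_{T-r_k}^T\|\nabla v\|_2^2\le a_k .
$$

Apply (19) with some $s\in I\cap(T-2r_k,T-r_k)$, and use Jensen's inequality. This gives

$$
|v_{k+1}-v_k|_*^2\le Cr_k^{1/4}a_k,\qquad\|\nabla(v_{k+1}-v_k)\|_2^2\le Cr_k^{-3/4}b_k .
$$

In three dimensions, the Gagliardo–Nirenberg inequality and elliptic regularity give

$$
\|\mathcal Nz\|_\infty\le C\|\mathcal Nz\|_{H^1}^{3/4}\|\mathcal Nz\|_{H^3}^{1/4}\le C|z|_*^{3/4}\|\nabla z\|_2^{1/4}.
$$

For $z=v_{k+1}-v_k$ the powers of $r_k$ cancel. Summing, and recalling that $\bar\mu$ is bounded, we get

$$
\|\mu_k\|_\infty\le C_T+C\sum_{k_0\le j<k}a_j^{3/8}b_j^{1/8}.\tag{20}
$$

We use two standard density theorems [Ma, Theorem 6.9], [EG, §2.4.3]. For $0<\alpha<1$ and $\mathcal H^\alpha$-almost every $T$, as $r\to0$,

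$$
\Lambda([T-r,T+r])=O(r^\alpha),\qquad\int_{T-r}^{T+r}\|\nabla v\|_2^2=o(r^\alpha).\tag{21}
$$

**Step 4: general $\beta$.** Suppose (21) holds at $T$ with some $\alpha>1/4$. Then the series in (20) converges. Along a subsequence, $\mu_k\to\mu_T$ weakly* in $L^\infty$ and $\xi_k\to\xi_T$ weakly in $L^2$. Since $u(t)\to u(T)$ in $L^2$, averaging the subgradient inequality and passing to the limit shows that $\xi_T\in\beta(u(T))$. Moreover,

$$
-\Delta u(T)+u(T)+\xi_T=F:=\mu_T+u(T)-p(u(T))\in L^\infty,\qquad\partial_nu(T)=0 .
$$

The usual $L^\infty$ estimate for this monotone problem, obtained by Yosida approximation, gives $\|\xi_T\|_\infty\le\|F\|_\infty$. So $T\notin\mathcal S$. Hence $\mathcal H^\alpha(\mathcal S)=0$ for every $\alpha>1/4$.

**Step 5: the logarithm.** Suppose (21) holds at $T$ with $\alpha=1/4$. Then $a_k$ is bounded and $b_k\to0$, so (20) gives $\|\mu_k\|_\infty=o(k)$.

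Assume $\max u(T)=1$, and let $\varphi=(u_k-\max u_k+r_k)_+\not\equiv0$. By Hölder continuity in time, $u\ge1-Cr_k^\gamma$ on $\{\varphi>0\}\times[T-r_k,T]$. Therefore $\xi_k\ge ck$ on $\{\varphi>0\}$ for large $k$. Testing the averaged equation with $\varphi$ gives

$$
\int_\Omega\mu_k\varphi\ge\int_\Omega|\nabla\varphi|^2+(ck-C)\int_\Omega\varphi .
$$

Thus $\|\mu_k\|_\infty\ge ck-C$, a contradiction. The case $\min u(T)=-1$ is symmetric. Since $u(t)$ is continuous on $\overline\Omega$, we have $\mathcal S=\{t>0:\max|u(t)|=1\}$, and this set is $\mathcal H^{1/4}$-null. ∎
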